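\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\O{\mathcal O}
\renewcommand{\i}{{\mathrm i}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short way to the spectrum of a bent chain graph}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
We give a short proof of the results of Duclos, Exner and Turek on
an infinite chain of rings with $\delta$-couplings of strength
$\alpha$, bent at one ring by an angle $\vartheta$. The rate at
which a bound state decays along the chain is given by an
elementary formula in which $\alpha$ does not appear. The spectral
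condition can therefore be solved for $\alpha$, and Green's formula
shows that the resulting function of the energy is increasing. This
yields the exact number of eigenvalues in every gap, for both
parities and both signs of $\alpha$, and their analytic dependence
on the angle. We also derive the laws $\vartheta^4$ and
$\vartheta^{4/3}$ at the band edges, correcting a constant factor
in each.
\end{abstract}

\section{Introduction}

Schr\"odinger operators on metric graphs go back to the
free-electron model of molecules \cite{RS}, and their theory is by
now extensive; the monograph \cite{BK} can serve as a guide. They
are a convenient place to study how geometry influences spectra,
because a local deformation of a periodic graph often leads to an
equation which can be written in elementary functions.

An example of this kind was analyzed by Duclos, Exner and Turek
\cite{DET}. Take an infinite row of rings of circumference $2\pi$,
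each touching its two neighbours. The Hamiltonian acts as
$u\mapsto-u''$ on the arcs, and at each contact point $v$ the
functions of its domain obey the $\delta$-coupling,
\begin{equation}\label{delta}
u\ \text{is continuous at}\ v\,,\qquad
\sum_{e\ni v}u_e'(v)=\alpha\,u(v)\,,
\end{equation}
with the derivatives taken in the direction away from $v$. Unless
stated otherwise, $\alpha\in\R\setminus\{0\}$. In the straight
chain all the arcs have length $\pi$ and the operator is called
$H_0$. In the bent chain the two arcs of one ring have lengths
$\pi+\vartheta$ and $\pi-\vartheta$, where $0<\vartheta<\pi$, and
the operator is called $H_\vartheta$.

The central result of \cite{DET} is that the bend creates
eigenvalues in the gaps of $H_0$, generically one of each parity
in every finite gap. It is accompanied by two numbered theorems,
one locating the bands and one describing the eigenvalues of a
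gently bent chain. The argument starts from the eigenvectors of a
transfer matrix and leads to an equation containing a square root
of variable sign. Existence of solutions is then examined
separately for positive and negative energies. Their uniqueness
comes later, from a sign computation for a long trigonometric
derivative and a Newton polygon analysis of the points where
eigenvalues meet resonances. Subsequent papers have dealt with
other systems, such as bent chains of spheres \cite{EIP} and
magnetic ring chains \cite{EM1,EM2}; we know of no other proof for
the bent ring chain.

Our aim is to prove all three results by a shorter argument; they
are Theorems~\ref{bands}, \ref{count} and \ref{gentle} below. The
point is that the \emph{same} $\alpha$ appears at every vertex, so
it drops out when two vertex conditions are subtracted. A bound
state of energy $k^2$ and parity $\pm$ is thus multiplied from one
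ring to the next by
$$
\lambda=\frac{\cos k\pi\pm\cos k\vartheta}
{1\pm\cos k\pi\cos k\vartheta}\,.
$$
This number automatically lies in $[-1,1]$, so there is no root to
select, and the spectral condition becomes $\alpha=A(k^2)$ with an
explicit increasing function $A$.

The tools are standard. The passage to vertex values is the duality
of \cite{Ex}, adapted to chains in \cite{EM1,EM2}. Eigenvalues
caused by an impurity are counted in \cite[Sec.~4.2]{EM2} by
solving for the impurity strength and using monotonicity, and our
Lemma~\ref{mono} is the usual Green's formula argument behind the
monotonicity of Weyl functions. The two symmetry reductions are
taken from \cite{DET}. What we add is the elimination of $\alpha$
and its consequences. No result of \cite{DET} is used. Two
asymptotic constants printed there have to be corrected,
cf.~Remarks~\ref{const1} and \ref{const2}; all references are to
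the arXiv version.

The paper is arranged as follows. Section~\ref{s:straight} locates
the bands of the straight chain. In Section~\ref{s:bent} we derive
the spectral condition for the bent one and count its solutions.
Section~\ref{s:anal} concerns analyticity and the complex
solutions, Section~\ref{s:edge} the behaviour at the band edges,
and we close with a few remarks.

\section{The periodic chain}\label{s:straight}

We write the energy as $E=k^2$, with $k>0$ for $E>0$ and
$k=\i\kappa$, $\kappa>0$, for $E<0$, and put
$$
c=\cos k\pi\,,\quad s=\sin k\pi\,,\quad S=\frac sk\,,\quad
\Delta=c+\frac\alpha4\,S\,,\quad \D=\{n^2:\,n\in\N\}\,.
$$
Here $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The functions $c$,
$S$ and $ks$ are entire in $E$, and $\D$ is the zero set of $S$.
Values at $E=0$ are always understood as limits.

The exchange of the upper and lower arcs commutes with $H_0$. Odd
functions vanish at the vertices, so the odd part is a direct sum
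of Dirichlet Laplacians on intervals of length $\pi$. It gives the
points of $\D$ as eigenvalues of infinite multiplicity. The even
part is the Kronig--Penney operator with spacing $\pi$ and strength
$\alpha/2$. From its Floquet theory \cite[Sec.~III.2.3]{AGHH} we
take only the basic fact that the spectrum is purely absolutely
continuous and equal to $\{E\in\R:\,|\Delta(E)|\le1\}$.

To find this set we introduce
$$
P=4k\tan\frac{k\pi}2=\frac{4(1-c)}S\,,\qquad
Q=-4k\cot\frac{k\pi}2=-\frac{4(1+c)}S\,,
$$
so that
\begin{equation}\label{PQ}
4(\Delta-1)=S\,(\alpha-P)\,,\qquad 4(\Delta+1)=S\,(\alpha-Q)\,,
\qquad P-Q=\frac8S\,.
\end{equation}
The derivatives with respect to $E$,
\begin{equation}\label{PQ'}
P'=\frac{2(\pi+S)}{1+c}\,,\qquad Q'=\frac{2(\pi-S)}{1-c}\,,
\end{equation}
are positive on the real axis away from the poles, because
$|S|<\pi$ for $E>0$, while $S>\pi$ and $c>1$ for $E<0$, and
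$Q'(0)=2\pi/3$. Both $P$ and $Q$ tend to $-\infty$ as
$E\to-\infty$, so each of their branches is an increasing map onto
$\R$. The zeros of $P$ are the $n^2$ with even $n\in\N_0$, those of
$Q$ the $n^2$ with odd $n$. We denote by $e_n=k_n^2$ the point at
which the branch vanishing at $n^2$ takes the value $\alpha$. By
\eqref{PQ}, the $e_n$ are all the solutions of $|\Delta|=1$ outside
$\D$, and $\Delta(e_n)=(-1)^n$.

\begin{thm}\label{bands}
The spectrum of $H_0$ is formed by the infinitely degenerate
eigenvalues $n^2$, $n\in\N$, and by the following absolutely
continuous bands.\\[.4em]
For $\alpha>0$ they are $[e_n,(n+1)^2]$, $n\in\N_0$, where
$n^2<e_n<(n+1)^2$.\\[.4em]
For $\alpha<0$ they are $[e_0,e_1]$ and $[n^2,e_{n+1}]$, $n\in\N$,
where $n^2<e_{n+1}<(n+1)^2$. Here $e_0<0$ and $e_0<e_1<1$, and
$e_1$ is positive, zero or negative together with
$\alpha+8/\pi$.\\[.4em]
For $\alpha=0$ the spectrum is $[0,\infty)$.
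\end{thm}

\begin{proof}
The case $\alpha=0$ is clear from $\Delta=c$. We have $|\Delta|=1$
on $\D$, and by \eqref{PQ} a point outside $\D$ belongs to a band
\emph{iff} $\alpha$ lies between $P$ and $Q$. On $(n^2,(n+1)^2)$,
$n\in\N$, one of these two functions increases from $0$ to
$+\infty$ and the other from $-\infty$ to $0$. On $(-\infty,1)$ we
have $Q<P$, with $P$ increasing from $-\infty$ to $+\infty$ and $Q$
from $-\infty$ to $0$. Since $P(0)=0$ and $Q(0)=-8/\pi$, all the
claims follow.
\end{proof}

The gaps are therefore $G_0=(-\infty,e_0)$ and, for $n\in\N$, the
open intervals $G_n$ with the endpoints $n^2$ and $e_n$. On $G_n$
we have $(-1)^n\Delta>1$.

\section{The bent chain}\label{s:bent}

\subsection{The spectral condition}

Imposing Dirichlet conditions at both vertices of one ring changes
the resolvent by an operator of finite rank. If this is done at the
deformed ring, $H_\vartheta$ and $H_0$ turn into operators which
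differ only in a summand with compact resolvent. Hence
$\sigma_{\rm ess}(H_\vartheta)=\sigma(H_0)$. The points of $\D$
remain eigenvalues of infinite multiplicity, thanks to the
undeformed rings, and we look for eigenvalues
$E\in\R\setminus\D$.

The reflection through the midpoints of the two deformed arcs
splits $H_\vartheta$ into an even part $H^+$ and an odd part $H^-$.
Each acts on a half-chain with vertices $v_1,v_2,\dots$, to whose
first vertex two pendant edges of lengths $a=(\pi+\vartheta)/2$ and
$b=(\pi-\vartheta)/2$ are attached. Their free ends carry the
Neumann condition for $H^+$ and the Dirichlet condition for $H^-$.
From now on the sign $\pm$ refers to the parity, and we treat both
cases together by putting
$$
t=\pm\cos k\vartheta\,.
$$

Let $h(x)=\cos kx$ for $H^+$ and $h(x)=k^{-1}\sin kx$ for $H^-$,
with $x$ measured from a free end. The functions $h(b)h(x)$ on the
longer pendant edge and $h(a)h(x)$ on the shorter one solve
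$-u''=Eu$ and agree at $v_1$. Their common value there and the sum
of their outgoing derivatives form the vector
\begin{equation}\label{pendant}
\big(h(a)h(b),\,-h'(a)h(b)-h(a)h'(b)\big)
=\gamma\,\big(\tfrac12(c+t),\,ks\big)\,,
\end{equation}
where $\gamma=1$ for $H^+$ and $\gamma=-1/E$ for $H^-$. This vector
is nonzero for every $E\notin\D$, including $E=0$. In particular,
$h(a)$ and $h(b)$ do not both vanish, so every solution on the
pendant edges which satisfies the boundary conditions and is
continuous at $v_1$ is a multiple of this one.

On an arc of length $\pi$ a solution is determined by its end
values $p$ and $q$, and its outgoing derivative at the first end is
$(q-cp)/S$. Thus a solution $u$ is square integrable \emph{iff} the
sequence $u_j=u(v_j)$ is square summable, and \eqref{delta} at
$v_j$, $j\ge2$, reads $u_{j+1}+u_{j-1}=2\Delta u_j$. For an
eigenfunction we therefore have $u_j=u_1\lambda^{j-1}$ with a real
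$\lambda$, $0<|\lambda|<1$. Moreover $u_1\ne0$: otherwise $u$ would
vanish on all the rings, and then, by \eqref{delta} and
\eqref{pendant}, on the pendant edges as well.

For vertex values $u_j=\lambda^{j-1}$ the conditions at $v_j$,
$j\ge2$, and at $v_1$ are, respectively,
\begin{equation}\label{two}
\frac2S\,(\lambda+\lambda^{-1}-2c)=\alpha\,,\qquad
\frac{2ks}{c+t}+\frac2S\,(\lambda-c)=\alpha\,.
\end{equation}
Subtracting them we get $\lambda^{-1}=c+s^2/(c+t)$. The pair
\eqref{two} is hence equivalent to
\begin{equation}\label{lambda}
\lambda=\lambda(E):=\frac{c+t}{1+ct}
\end{equation}
together with $\alpha=A(E)$, where
\begin{equation}\label{A}
A(E):=\frac{2ks}{c+t}+\frac{2kst}{1+ct}
=2ks\,\frac{(c+t)^2+s^2}{(c+t)(1+ct)}\,.
\end{equation}
For real $E\notin\D\cup\{0\}$ we have $1+ct\ne0$, because $|ct|<1$
if $E>0$ and $|ct|>1$ if $E<0$. Near $E=0$ both $\lambda$ and $A$
are analytic in $(E,\vartheta)$, and
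\begin{equation}\label{zero}
\big(\lambda(0),A(0)\big)=(1,0)\ \ \text{for}\ H^+,\qquad
\Big(-\frac{\pi^2-\vartheta^2}{\pi^2+\vartheta^2},\,
-\frac{8\pi^3}{\pi^4-\vartheta^4}\Big)\ \ \text{for}\ H^-.
\end{equation}
Finally, whether $k$ is real or imaginary,
\begin{equation}\label{contr}
1-\lambda^2=\frac{\sin^2k\pi\,\sin^2k\vartheta}{(1+ct)^2}\ge0\,,
\end{equation}
with equality at isolated points only. Let us call a solution
$E\in\R\setminus\D$ of $A(E)=\alpha$ a \emph{root}. The first
equation of \eqref{two} says that $E$ is a root exactly when
$\lambda+\lambda^{-1}=2\Delta$, and we have proved the following.

\begin{prop}\label{cond}
The eigenvalues of $H^\pm$ outside $\D$ are simple, and they are
the roots with $|\lambda|<1$. Such a root lies in a gap $G_n$ with
$(-1)^n\lambda>0$. Any other root is one of the band edges $e_n$.
\end{prop}

\subsection{Spectra of $H^+$ and $H^-$}

The count of the roots rests on one inequality.

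\begin{lem}\label{mono}
$A'(E)>0$ at every $E\in\R\setminus\D$ where $A$ is finite.
\end{lem}

\begin{proof}
Let $u$ be the real solution at energy $E$ with the vertex values
$\lambda^{j-1}$, $\lambda=\lambda(E)$. By \eqref{two} it satisfies
\eqref{delta} at all the vertices, with the coupling constant
$A(E)$. Let $\tilde u$ and $\tilde\lambda$ correspond in the same
way to a nearby energy $\tilde E$. Denote by $K$ the union of the
pendant edges and by $R$ the first ring. If $|\lambda|<1$, Green's
formula on the half-chain and summation of the geometric series
give
$$
(E-\tilde E)\left(\int_K u\tilde u
+\frac1{1-\lambda\tilde\lambda}\int_R u\tilde u\right)
=\frac{A(E)-A(\tilde E)}{1-\lambda\tilde\lambda}\,.
$$
Letting $\tilde E\to E$ we obtain
$$
A'(E)=(1-\lambda^2)\int_K u^2+\int_R u^2\,.
$$
By continuity this holds also at the isolated points where
$|\lambda|=1$. The right-hand side is positive, since $u(v_1)=1$.
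\end{proof}

By \eqref{A} the function $A$ has no zeros in $(n^2,(n+1)^2)$,
$n\in\N_0$. On each of these intervals, therefore,
$$
B:=-\frac1A=-\frac{(c+t)(1+ct)}{2ks\,\big((c+t)^2+s^2\big)}
$$
is analytic and strictly increasing, and the roots are the
solutions of $B=-1/\alpha$. It remains to look at the endpoints. We
say that $(n,\vartheta)$, $n\in\N$, is \emph{singular} if $c+t$
vanishes at $k=n$, that is, if
\begin{equation}\label{sing}
\pm\cos n\vartheta=(-1)^{n+1}.
\end{equation}
If it is not singular, the numerator of $B$ is nonzero at $k=n$ and
$B$ has a pole there. If it is singular, both $c$ and $t$ are
stationary at $k=n$, so $c+t$ and $1+ct$ are $\O((k-n)^2)$. The
denominator vanishes to the third order exactly, and $B\to0$.

Thus $B$ starts on each interval from $-\infty$ or $0$ and ends at
$0$ or $+\infty$. For $\alpha>0$ and $n\ge1$ we conclude that
$(n^2,(n+1)^2)$ contains exactly one root if $(n,\vartheta)$ is not
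singular, and none if it is. For $\alpha<0$ and $n\ge2$ the same is
true of $((n-1)^2,n^2)$. By Proposition~\ref{cond} this root
belongs to $G_n\cup\{e_n\}$.

Consider next $E<1$, noting that $(1,\vartheta)$ is never singular
for $0<\vartheta<\pi$. If $E<0$, then $ks<0$ and $|t|,|t|^{-1}<c$,
whence
\begin{equation}\label{neg}
A=2ks\left(\frac1{c+t}+\frac1{c+t^{-1}}\right)
<\frac{2ks}c=-2\kappa\tanh\kappa\pi\,.
\end{equation}
In view of \eqref{zero} and Lemma~\ref{mono}, the function $B$ of
$H^+$ increases from $0$ to $+\infty$ on $(-\infty,0)$ and from
$-\infty$ to $+\infty$ on $(0,1)$. That of $H^-$ increases from $0$
to $+\infty$ on the whole of $(-\infty,1)$.

For $\alpha>0$ there is consequently a single root below $1$. It
belongs to $H^+$, is positive, and lies in $G_0\cup\{e_0\}$. For
$\alpha<0$ the operator $H^+$ has one negative root and one in
$(0,1)$, while $H^-$ has one root below $1$. The non-negative ones
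lie in $G_1\cup\{e_1\}$, because $e_0<0$. At a negative root we
have $|\lambda|<1$ and $c+t>0$, so $\lambda$ has the sign of
$1+ct$. Such a root is therefore in $G_0$ for $H^+$ and in $G_1$
for $H^-$.

\subsection{The number of eigenvalues}

We write $E_n^\pm(\vartheta)$ for the root of $H^\pm$ in
$G_n\cup\{e_n\}$, whenever there is one, and collect the results.

\begin{thm}\label{count}
Let $\alpha\ne0$ and $0<\vartheta<\pi$. Then
$\sigma_{\rm ess}(H_\vartheta)=\sigma(H_0)$, and the eigenvalues of
$H_\vartheta$ outside $\D$ are the following.\\[.4em]
{\rm(i)} The gap $G_0$ contains exactly one eigenvalue of $H^+$ and
none of $H^-$. It is positive for $\alpha>0$. For $\alpha<0$ it is
larger than $-\kappa_*^2$, where
$\kappa_*\tanh\kappa_*\pi=-\alpha/2$.\\[.4em]
{\rm(ii)} For $n\in\N$ the gap $G_n$ contains exactly one
eigenvalue of $H^\pm$, except in two cases, in which it contains
none: if $(n,\vartheta)$ is singular, and if
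\begin{equation}\label{touch}
e_n>0\quad\text{and}\quad\pm\cos k_n\vartheta=(-1)^n.
\end{equation}
In the second case $E_n^\pm(\vartheta)=e_n$.\\[.4em]
In particular, every gap contains one or two eigenvalues of
$H_\vartheta$, counting multiplicity. A point $k^2$ of a gap is a
double eigenvalue if and only if $\cos k\vartheta=0$ and
$k\tan k\pi=\alpha/2$.
\end{thm}

\begin{proof}
The roots were counted above, and the bound in (i) is \eqref{neg}.
By Proposition~\ref{cond} we only have to decide when $e_n$ is a
root. This means $\lambda(e_n)=\Delta(e_n)=(-1)^n$, which is
impossible for $e_n<0$ by \eqref{contr}. It is also impossible for
$e_n=0$, by \eqref{zero}, since then $n=1$. For $e_n>0$ it is
equivalent to $t=(-1)^n$, that is, to \eqref{touch}. The latter
cannot hold for $n=0$, where $0<k_0\vartheta<\pi$.

Each of \eqref{sing} and \eqref{touch} holds for at most one
parity. If $G_n$ contained no eigenvalue, one parity would satisfy
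\eqref{sing} and the other \eqref{touch}. Then $\cos n\vartheta$
and $\cos k_n\vartheta$ would be equal and of modulus one,
contradicting $0<|k_n-n|\,\vartheta<\pi$.

At a common eigenvalue of $H^+$ and $H^-$ we have $E\ne0$ by
\eqref{zero}, and the two multipliers coincide, being determined by
$\Delta$. The map $t\mapsto\lambda$ is injective for $s\ne0$, so
$t=-t=0$. Finally, $t=0$ gives $\lambda=c$ and $A=2k\tan k\pi$ for
both parities, which proves the last claim in both directions.
\end{proof}

\begin{rem}
The singular angles are the exceptional ones found in \cite{DET}.
Solutions are counted there in the closure of a gap, so the case
\eqref{touch} is not singled out. It does occur, for instance for
$H^+$ with $\alpha>0$, $n=1$ and $\vartheta=\pi/k_1$.
\end{rem}

\section{Analyticity and resonances}\label{s:anal}

Clearing the denominators in $A=\alpha$ we arrive at the equation
\begin{equation}\label{F}
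F(k,\vartheta):=\alpha\,(c+t)(1+ct)-2ks\,\big((c+t)^2+s^2\big)=0\,.
\end{equation}
Up to the factor $2k$ it is equation (4.1) of \cite{DET}, whose
complex solutions describe the resonances. For $k\in\C\setminus\Z$
it is equivalent to $A=\alpha$, because $(c+t)(1+ct)$ and
$(c+t)^2+s^2$ have no common zero when $s\ne0$.

The dependence on the angle is best seen in half-angle variables.
From \eqref{lambda} we get
$$
\frac{1-\lambda}{1+\lambda}=\frac{1-c}{1+c}\cdot\frac{1-t}{1+t}
=w^2,\qquad
w:=\tan\frac{k\pi}2\,\Big(\tan\frac{k\vartheta}2\Big)^{\pm1}.
$$
Hence $\lambda+\lambda^{-1}=2(1+w^4)/(1-w^4)$, and the first
expression in \eqref{two} becomes
\begin{equation}\label{Aw}
A=P+\frac8S\cdot\frac{w^4}{1-w^4}
=Q-\frac8S\cdot\frac{w^{-4}}{1-w^{-4}}\,.
\end{equation}

\begin{prop}\label{anal}
The functions $E_0^+$ and $E_n^\pm$, $n\in\N$, are real analytic at
every non-singular angle in $(0,\pi)$. Near each solution of
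\eqref{F} with $k\in\C\setminus\{0\}$ and $0<\vartheta<\pi$, other
than the singular points $(n,\vartheta)$ and their mirror images
$(-n,\vartheta)$, the solutions form a smooth analytic curve.
\end{prop}

\begin{proof}
The first claim follows from Lemma~\ref{mono}, the implicit
function theorem and the uniqueness of the root in
$G_n\cup\{e_n\}$. It includes the case when the root passes through
$E=0$.

For integer $k\ne0$ we have $F=\alpha c\,(c+t)^2$, which vanishes
at the excluded points only. For $k\notin\Z$ it suffices to see
that $A$ has a nonzero gradient. If $\sin k\vartheta=0$, then $k$
is real and Lemma~\ref{mono} applies. Otherwise $w$ is finite and
nonzero, $\partial_\vartheta w=\pm kw/\sin k\vartheta\ne0$, and
$\partial_\vartheta A\ne0$ by \eqref{Aw}.
\end{proof}

\section{The angle dependence near the band edges}\label{s:edge}

We begin with the edges $n^2$, where we may also admit the limiting
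angles $0$ and $\pi$.

\begin{prop}\label{cusp}
Let $n\in\N$ and $\vartheta_0\in[0,\pi]$ satisfy \eqref{sing}. For
small real $\delta=\vartheta-\vartheta_0\ne0$, equation \eqref{F}
has exactly three solutions near $n$, namely
$$
k=n+\omega\,\frac{n\sqrt[3]\alpha}{2\pi}\,|\delta|^{4/3}
+\O(|\delta|^{5/3})\,,\qquad\omega^3=1\,,
$$
with the real cube root of $\alpha$. For $0<\vartheta<\pi$, the
choice $\omega=1$ gives the eigenvalue $k^2=E_n^\pm(\vartheta)$.
The other two solutions are non-real and mutually conjugate.
\end{prop}

\begin{proof}
With $k=n+\varepsilon$ and $\eta=n\delta+\vartheta\varepsilon$ we
have
$$
(c,s,t)=(-1)^n(\cos\varepsilon\pi,\,\sin\varepsilon\pi,\,
-\cos\eta)\,.
$$
For $\delta=0$ this gives
$(-1)^nF=-2n\pi^3\varepsilon^3+\O(\varepsilon^4)$, so by Rouch\'e's
theorem there are three solutions near $n$ for small $\delta$. Put
$\delta=z^3$ and $\varepsilon=\xi z^4$. Both $(-1)^n(c+t)$ and
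$1+ct$ are then $\frac12n^2z^6+\O(z^7)$, while
$(-1)^ns=\pi\xi z^4+\O(z^{12})$. Hence
$$
(-1)^nz^{-12}F=\tfrac14\alpha n^4-2n\pi^3\xi^3+\O(z)\,,
$$
and the left-hand side is holomorphic in $(z,\xi)$. At $z=0$ it has
the three simple zeros $\xi=\omega n\sqrt[3]\alpha/2\pi$, which the
implicit function theorem continues to small $z$. Since $F$ is real
for real arguments, for real $z$ one branch is real and the other
two are conjugate. On the real one $k-n$ has the sign of $\alpha$,
so $k^2\in G_n$.
\end{proof}

\begin{rem}\label{const1}
The coefficient given in \cite[Sec.~5]{DET} is
$\frac n\pi\sqrt[3]{\alpha/4}$. The above expansion of the same
equation shows that it should be $\frac n\pi\sqrt[3]{\alpha/8}$.
\end{rem}

The angle $\vartheta_0=0$ is singular for $H^+$ if $n$ is odd and
for $H^-$ if $n$ is even. In these cases a gentle bend pulls an
eigenvalue out of the edge $n^2$. The eigenvalue of the opposite
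parity comes from the other edge.

\begin{thm}\label{gentle}
Let $\alpha\ne0$ and $n\in\N_0$, and take the upper sign for even
$n$ and the lower sign for odd $n$. Then $E_n^\pm$ extends to an
even analytic function near $\vartheta=0$, and
$$
E_n^\pm(\vartheta)=e_n-\frac{\alpha^3e_n}
{256\,\big(\pi\pm S(e_n)\big)}\,\vartheta^4+\O(\vartheta^6)\,,
$$
where $e_1/(\pi-S(e_1))$ means $6/\pi^3$ if $e_1=0$. For $e_n>0$
the corresponding momentum is
\begin{equation}\label{C}
k=k_n-\frac{k_n^2}8\Big(\frac\alpha4\Big)^3
\frac{\vartheta^4}{k_n\pi\pm\sin k_n\pi}+\O(\vartheta^6)\,.
\end{equation}
\end{thm}

\begin{proof}
The function $\tau=(4k)^{-1}\tan\frac{k\vartheta}2
=\vartheta/8+\O(\vartheta^3)$ is analytic near
$(E,\vartheta)=(e_n,0)$ and odd in $\vartheta$. We have $w=P\tau$
for $H^+$ and $w^{-1}=-Q\tau$ for $H^-$. By \eqref{Aw}, $A$ is
analytic there, even in $\vartheta$, and equal to
$$
P+\frac8S\Big(\frac{P\vartheta}8\Big)^4+\O(\vartheta^6)
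\qquad\text{or}\qquad
Q-\frac8S\Big(\frac{Q\vartheta}8\Big)^4+\O(\vartheta^6)\,,
$$
respectively. At $e_n$ the leading term has the value $\alpha$ and
a positive derivative. The implicit function theorem thus gives a
root near $e_n$, even and analytic in $\vartheta$, which by
uniqueness is $E_n^\pm(\vartheta)$. Up to $\O(\vartheta^6)$ it
differs from $e_n$ by
$$
-\frac8{SP'}\Big(\frac{\alpha\vartheta}8\Big)^4
\qquad\text{or}\qquad
\frac8{SQ'}\Big(\frac{\alpha\vartheta}8\Big)^4,
$$
evaluated at $e_n$. Since $P=4ES/(1+c)$ and $Q=-4ES/(1-c)$, the
relations \eqref{PQ'} give $SP'=P(\pi+S)/2E$ and
$SQ'=-Q(\pi-S)/2E$. This yields the first formula, and \eqref{C} is
its square root.
\end{proof}

\begin{rem}\label{const2}
The case of $\alpha>0$ and even $n\in\N$ is Theorem~5.1 of
\cite{DET}, where the remainder is $\O(\vartheta^5)$ and the
constant has $8\pi$ in place of $8$. The extra factor is an error,
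as one can check directly for $\alpha=10$ and $k_2=5/2$. There
$c=0$ and $s=1$, so
$A=5(t+t^{-1})=10+\frac54(\frac52\vartheta)^4+\O(\vartheta^6)$,
while $\partial_kA=4(1+\frac52\pi)$ at $\vartheta=0$. The quotient
$\frac5{16}(\frac52)^4/(1+\frac52\pi)$ is the coefficient in
\eqref{C}.
\end{rem}

\section{Concluding remarks}

The number of eigenvalues was obtained from the formula
\eqref{lambda} and from Lemma~\ref{mono}, with no appeal to complex
energies. Of the resonances we have proved the local properties
only, Propositions~\ref{anal} and \ref{cusp}. The global course of
their trajectories, which is plotted and described in \cite{DET},
is not treated here.

The fourth power of the angle in Theorem~\ref{gentle} is familiar
from gently bent waveguides \cite{DE} and leaky wires \cite{EK};
the analogy with the former was pointed out in \cite{DET}. In the
present model its origin is easy to trace. The bend moves the
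multiplier $\lambda$ away from the unit circle by an amount of
order $\vartheta^2$, and the energy depends on it through
$\lambda+\lambda^{-1}$, which is stationary at the band edge.

\end{document}
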